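\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=28truemm,bottom=30truemm,left=29truemm,right=29truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Com}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ls}{\lesssim}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stationary flows near a radial flow]{A short proof of the existence of stationary Navier-Stokes flows in $\R^2$ near a radial flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maekawa and Tsurumi constructed stationary Navier-Stokes flows on the plane with the critical decay $|x|^{-1}$, for non-symmetric forces close to a small radial one.
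We give a short proof of their theorem, based on one convolution estimate and one ordinary differential equation of Euler type.
The proof also removes the restriction on the support radius of the radial force, and it needs no bounds on the derivatives of the perturbation of the force potential.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stationary Navier-Stokes system on the whole plane,
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
-\Delta u+u\cdot\nabla u+\nabla p=F, & x\in\R^2,\\
\dv u=0, & x\in\R^2,
\end{array}
\right.
\end{equation}
for a velocity $u$ and a pressure $p$. The force is prescribed in the form $F=\nabla^\perp\phi:=(\partial_{x_2}\phi,-\partial_{x_1}\phi)$.

In three or more dimensions, small solutions can be obtained by iteration in scale-invariant spaces; see for instance Kaneko-Kozono-Shimizu \cite{KKS}. The plane is different, and Fujii \cite{Fu} proved that \eqref{NS} is ill-posed in critical Besov spaces.

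In the exterior of a disk, Hillairet-Wittwer \cite{HW} discovered that transport by the vortex $\mu x^\perp/|x|^2$ improves the decay of the vorticity, and they constructed solutions near this vortex for $|\mu|>\sqrt{48}$. Higaki \cite{Hi} and Li-Pan \cite{LP} later treated background flows with flux. These works solve the linearized problem one angular Fourier mode at a time.

On the whole plane, Yamazaki \cite{Ya} obtained small solutions under symmetry assumptions, and Guillod-Korobkov-Ren \cite{GKR} proved existence for compactly supported forces. Guillod \cite[Chapter 3]{Gu} studied the iteration in weighted $L^\infty$ spaces. He showed that, for zero net force, decay faster than $|x|^{-1}$ requires three compatibility conditions, of which the vortex removes only the one on the torque. Maekawa-Tsurumi \cite{MT} then proved that if $\phi$ is close to a small radial function with non-zero integral, there is a solution asymptotic to a vortex, with no symmetry or compatibility condition. Their proof, the only one we know, works with the vorticity and the stream function. It estimates every Fourier mode, uses two different expressions of the nonlinearity for small and large $|x|$, exploits a cancellation in the modes $\pm1$, and glues an interior and an exterior formula in the modes $\pm2$.

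Our purpose is to prove this theorem more simply. We keep the central observation of \cite{MT}: the transport effect of \cite{HW} is needed only in the modes $\pm2$, and elsewhere the radial flow is a perturbation. The rest is arranged differently. We work with the velocity and the Stokes kernel, so that all the other modes are handled by a single convolution estimate. Moreover, we first solve the linearized problem with the slow decay $|x|^{-1/2}$, where no mode is exceptional. An ordinary differential equation is then used only to improve the decay of a solution that already exists, and nothing has to be glued. The use of the Stokes kernel in weighted sup norms is standard; we follow \cite{Gu}, and also Korolev-\v{S}ver\'ak \cite{KS}, who treated a small scale-critical background flow in $\R^3$ as a perturbation in such norms.

Section 2 states the result and compares it with that of \cite{MT}. Section 3 contains the proof, which uses no result from the papers cited above.

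\section{Main result}

Let $(r,\theta)$ be polar coordinates and $e_\theta:=(-\sin\theta,\cos\theta)$. The Fourier modes of a function $f$ on $\R^2$ are
\[
f_n(r):=\frac1{2\pi}\int_0^{2\pi}f(r\cos\theta,r\sin\theta)e^{-in\theta}\,d\theta,\qquad n\in\Z .
\]
For $\beta>0$, let $X_\beta$ be the Banach space of continuous functions, with values in $\R^2\simeq\Com$, such that
\[
\|f\|_\beta:=\sup_{x\in\R^2}(1+|x|)^\beta|f(x)|<\infty .
\]
The norm increases with $\beta$, and $\|fg\|_{\beta+\gamma}\le\|f\|_\beta\|g\|_\gamma$. To a real radial function $g$ we associate the radial flow
\[
V[g]:=\Big(\frac1r\int_0^r sg(s)\,ds\Big)e_\theta ,
\]
which is divergence-free and has vorticity $g$.

\begin{thm}\label{thm:main}
There are absolute constants $\delta,c,C>0$ with the following property.

Let $\phi_*\in C^2_c(\R^2;\R)$ be radial and supported in $\{|x|\le R_*\}$, where $R_*\ge1$. Put
\[
\mu_*:=\int_0^{R_*}s\phi_*(s)\,ds,\qquad
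\rho_*:=\Re\sqrt{4+2i\mu_*}-2=\sqrt2\Big[\Big(1+\frac{\mu_*^2}4\Big)^{\frac12}+1\Big]^{\frac12}-2,
\]
and assume that
\begin{equation}\label{cond}
\mu_*\ne0,\qquad \|V[\phi_*]\|_1<\delta .
\end{equation}
For $0<\alpha<\rho_*$, set
\[
\Lambda:=R_*+\frac1{\rho_*-\alpha},\qquad \varepsilon:=\frac{c\,\alpha}{\Lambda^2}.
\]
Then, for every $\varphi\in C^2(\R^2;\R)$ with $\|\varphi\|_{2+\alpha}<\varepsilon$, the system \eqref{NS} with $F=\nabla^\perp(\phi_*+\varphi)$ has a solution $u\in C^2(\R^2;\R^2)$, $p\in C^1(\R^2;\R)$ such that
\begin{equation}\label{decay}
\sup_{x\in\R^2}\,(1+r)^{1+\alpha}\Big|u(x)-\Big(\frac1r\int_0^rs(\phi_*+\varphi_0)(s)\,ds\Big)e_\theta\Big|\le C\Lambda\|\varphi\|_{2+\alpha}.
\end{equation}
\end{thm}

Let us check that this contains \cite[Theorem 2.1]{MT}. That theorem asserts the existence of a $C^2$ solution for which the left side of \eqref{decay} is finite. It assumes $\mu_*\neq0$, $0<\alpha<\min\{1/2,\rho_*\}$, and $R_*^{\rho_*}\nu_*<\delta$, where
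\[
\nu_*:=\sup_{r\le R_*}\Big|\int_0^rs\phi_*(s)\,ds\Big|+\sup_{r\le R_*}(1+r)^2|\phi_*(r)|+\sup_{r\le R_*}(1+r)^2|\partial_r\phi_*(r)| .
\]
It also assumes that, for some $\kappa>1$,
\[
\|\hat\varphi\|_{\mathcal U^1_{\alpha+2,\kappa+2}}:=\sum_{l=0}^1\sup_{n\in\Z}\sup_{r\ge0}\,(1+r)^{\alpha+2+l}(1+|n|)^{\kappa+2-l}|\partial_r^l\varphi_n(r)|<\varepsilon .
\]
Since $|V[\phi_*]|\le\nu_*\min\{r,1/r\}$ and $\sum_{n\in\Z}(1+|n|)^{-3}<2$, we have
\[
\|V[\phi_*]\|_1\le2\nu_*\le 2R_*^{\rho_*}\nu_*,\qquad
\|\varphi\|_{2+\alpha}\le2\|\hat\varphi\|_{\mathcal U^1_{\alpha+2,\kappa+2}} .
\]
So it suffices to halve our $\delta$ and $\varepsilon$. The factor $R_*^{\rho_*}$ in the smallness condition and the bounds on derivatives turn out to be unnecessary.

We add a word on the threshold, which is written $\varepsilon(R_*^{\rho_*},\alpha)$ in \cite{MT}. The number defined in their proof \cite[Section 3.5]{MT} contains the factor $\alpha(\rho_*-\alpha)^2R_*^{-2\rho_*}$. It thus depends on the gap $\rho_*-\alpha$ as well as on $R_*^{\rho_*}$ and $\alpha$, and we understand their statement in this sense. Our $\varepsilon$ is a function of the same three quantities, since these determine $R_*$. We have not tried to optimize the power of $R_*$.

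\section{Proof}

\subsection{Outline}

We write $A\ls B$ if $A\le CB$ with an absolute constant $C$. We identify $x$ with $z=x_1+ix_2$ and a vector field $u$ with $u_1+iu_2$. Expressions such as $u^2$ denote products of complex numbers, while $u\cdot\nabla$ keeps its usual meaning. With $\partial:=\frac12(\partial_{x_1}-i\partial_{x_2})$ and $\bar\partial:=\frac12(\partial_{x_1}+i\partial_{x_2})$, we have, for real $\psi$,
\[
2\partial u=\dv u+i\curl u,\qquad \nabla\psi=2\bar\partial\psi,\qquad\nabla^\perp\psi=-2i\bar\partial\psi,\qquad \curl\nabla^\perp\psi=-\Delta\psi .
\]
If $u\in C^1$ is divergence-free, then $u\cdot\nabla u=\partial(u^2)+\bar\partial|u|^2$, and the last term is a gradient. Hence
\begin{equation}\label{Q}
\curl(u\cdot\nabla u)=Q(u^2),\qquad\text{where}\quad QS:=2\Im\partial^2S .
\end{equation}
Taking the curl of \eqref{NS}, we are led to solve
\begin{equation}\label{vort}
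\dv u=0,\qquad \Delta\curl u=Q(u^2)+\Delta(\phi_*+\varphi)
\end{equation}
in the sense of distributions.

In Section 3.2 we invert the Stokes part of \eqref{vort} by an operator $T$, which gains one power of $|z|$. It maps $X_{3/2}$ to $X_{1/2}$ without any condition, and it maps a function in $X_{2+\alpha}$ to $X_{1+\alpha}$ if the means of this function over circles vanish. In Section 3.3 we solve the problem linearized at $V_*:=V[\phi_*]$. Since this problem is invariant under rotations, the circular means affect only the modes $\pm2$ of the stream function, and we estimate these directly. The theorem then follows by contraction in Section 3.4.

\subsection{Linear estimates for the Stokes kernel}

\begin{prop}\label{prop:conv}
Let $k\in C^1(\Com\setminus\{0\})$ satisfy $k(tz)=t^{-1}k(z)$ for $t>0$. There is a constant $C_k$, depending only on $k$, such that the following hold.

$(1)$ If $f\in X_{3/2}$, then $\|k*f\|_{1/2}\le C_k\|f\|_{3/2}$.

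$(2)$ If $0\le\alpha\le1/2$, $f\in X_{2+\alpha}$ and $f_0\equiv0$, then $\|k*f\|_{1+\alpha}\le C_k\|f\|_{2+\alpha}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
In both cases $f\in X_{3/2}$. As $|k(z)|\le C_k|z|^{-1}$, the function $k*f$ is continuous and bounded by $C_k\|f\|_{3/2}$ for $|z|\le1$. Let $z=r\xi$ with $r\ge1$ and $|\xi|=1$. By scaling,
\[
|k*f(z)|\le r^{-1/2}\|f\|_{3/2}\int_{\Com}|k(\xi-y)|\,|y|^{-3/2}\,dy,
\]
which gives (1). If $f_0\equiv0$, we may subtract $k(z)\int_{|y|<r}f\,dy=0$ before scaling, and obtain
\[
|k*f(z)|\le r^{-1-\alpha}\|f\|_{2+\alpha}\int_{\Com}\big|k(\xi-y)-k(\xi)1_{\{|y|<1\}}\big|\,|y|^{-2-\alpha}\,dy .
\]
Uniformly in $\xi$ and $\alpha$, the integrand is $O(|y|^{-3/2})$ near $0$, $O(|\xi-y|^{-1})$ near $\xi$, and $O(|y|^{-3})$ at infinity. This gives (2).
\end{proof}

For $S\in X_{3/2}$ we define the real-linear operator
\[
TS:=\frac1{8\pi}\Big(\frac1z*S+\frac z{\bar z^2}*\bar S\Big).
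\]
It satisfies
\begin{equation}\label{stokes}
\dv TS=0,\qquad\Delta\curl TS=QS .
\end{equation}
Indeed, the fundamental solution $E=\frac1{8\pi}|z|^2\log|z|$ of $\Delta^2$ has $\partial^2E=\bar z/(16\pi z)$. If $S$ has compact support, then $\psi:=-E*QS=-\frac1{8\pi}\Im\big((\bar z/z)*S\big)$ satisfies $\nabla^\perp\psi=TS$ and $-\Delta^2\psi=QS$, which is \eqref{stokes}. The general case follows by truncation and dominated convergence.

By Proposition \ref{prop:conv}, there is an absolute constant $C_0\ge1$ such that, for $0\le\alpha\le1/2$,
\begin{equation}\label{T}
\|TS\|_{1/2}\le C_0\|S\|_{3/2},\qquad\text{and}\qquad \|TS\|_{1+\alpha}\le C_0\|S\|_{2+\alpha}\quad\text{if }S_0\equiv0 .
\end{equation}

\subsection{Solution map for the linearized problem}

From now on we fix $\delta:=1/(4C_0)$ and assume \eqref{cond} and $0<\alpha<\rho_*$. Since $V_*=\mu_*e_\theta/r$ for $r\ge R_*$, we have $|\mu_*|\le\|V_*\|_1<1$. Thus $\zeta:=\sqrt{4+2i\mu_*}$, whose real part is $2+\rho_*$, satisfies
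\begin{equation}\label{zeta}
0<\alpha<\rho_*\le|\zeta-2|=\frac{2|\mu_*|}{|\zeta+2|}\le\frac12 .
\end{equation}

\begin{prop}\label{prop:lin}
For every $f\in X_{2+\alpha}$, the equation
\begin{equation}\label{lin}
v=T(2V_*v+f)
\end{equation}
has a unique solution $v=:Gf$ in $X_{1/2}$. The map $G$ is real-linear, and
\[
\|Gf\|_{1+\alpha}\ls\Lambda\|f\|_{2+\alpha}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
\emph{Step 1: Existence and splitting.}
By \eqref{T} and the choice of $\delta$, the map $v\mapsto T(2V_*v)$ has norm at most $1/2$ on $X_{1/2}$. So $G$ is well defined and real-linear, and
\begin{equation}\label{rough}
\|Gf\|_{1/2}\ls\|f\|_{2+\alpha}.
\end{equation}
For $j=0,1,2$, consider the projection onto the modes $j\pm2$,
\[
\Pi_jg(z):=\frac1\pi\int_0^{2\pi}e^{-ij\tau}g(e^{i\tau}z)\cos2\tau\,d\tau
=g_{j-2}(r)e^{i(j-2)\theta}+g_{j+2}(r)e^{i(j+2)\theta}.
\]
Its norm on each $X_\beta$ is at most $2$. A change of variables shows that $T$ sends $e^{-2i\tau}S(e^{i\tau}\,\cdot)$ to $e^{-i\tau}(TS)(e^{i\tau}\,\cdot)$, and we have $V_*(e^{i\tau}z)=e^{i\tau}V_*(z)$. These facts and the chain rule give
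\[
\Pi_1T=T\Pi_2,\qquad\Pi_2(V_*v)=V_*\Pi_1v,\qquad\Pi_1\nabla^\perp=\nabla^\perp\Pi_0 .
\]
By uniqueness, $\Pi_1G=G\Pi_2$. Writing $f=(f-\Pi_2f)+\Pi_2f$, we see that it is enough to treat the two cases below.

\smallskip
\emph{Step 2: The case $\Pi_2f=0$.}
Let $Y:=\{v\in X_{1+\alpha}:\Pi_1v=0\}$. For $v\in Y$, the function $S=2V_*v+f\in X_{2+\alpha}$ has $\Pi_2S=0$. Hence $S_0\equiv0$ and $\Pi_1TS=0$. By the second estimate in \eqref{T}, the right side of \eqref{lin} is a contraction of $Y$ with ratio $1/2$. Its fixed point lies in $X_{1/2}$, so it equals $Gf$, and $\|Gf\|_{1+\alpha}\le2C_0\|f\|_{2+\alpha}$.

\smallskip
\emph{Step 3: The case $\Pi_2f=f$.}
We normalize $\|f\|_{2+\alpha}=1$ and put $v:=Gf$. For $r\le R_*$, \eqref{rough} and \eqref{zeta} give $(1+r)^{1+\alpha}|v|\ls R_*\le\Lambda$. It remains to consider $r\ge R_*$.

The field $v$ is continuous and divergence-free, so $v=\nabla^\perp\psi$ for a real $\psi\in C^1$. Since $v=\Pi_1v$, we may replace $\psi$ by $\Pi_0\psi$. Thus $\psi=2\Re(h(r)e^{2i\theta})$ with $h\in C^1$. With $D:=r\partial_r$, we have $r^2|v|^2=|\partial_\theta\psi|^2+|D\psi|^2$, so $|h|+|Dh|$ is comparable to $r\max_\theta|v|$. Therefore we know from \eqref{rough} that
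\begin{equation}\label{h0}
|h|+|Dh|\ls r^{1/2},
\end{equation}
and we have to prove that
\begin{equation}\label{h1}
|h|+|Dh|\ls\Lambda r^{-\alpha}\qquad\text{for }r\ge R_* .
\end{equation}

For smooth divergence-free fields, \eqref{Q} reads $Q(u^2)=u\cdot\nabla\curl u$. Polarizing, we get
\[
Q(2ab)=a\cdot\nabla\curl b+b\cdot\nabla\curl a,
\]
and by mollification this remains true when $b$ is merely continuous. In $\{r>R_*\}$ the field $V_*=\mu_*e_\theta/r$ is smooth and curl-free. So \eqref{stokes} and \eqref{lin} show that $\omega:=\curl v=-\Delta\psi$ is a distributional solution of
\[
\Delta\omega-\frac{\mu_*}{r^2}\partial_\theta\omega=Qf\qquad\text{in }\{r>R_*\}.
\]
We multiply by $-r^4$ and take the mode $2$. Using $f=f_0+f_4e^{4i\theta}$, $r^2\Delta=D^2+\partial_\theta^2$ and $\partial(a(r)e^{in\theta})=\frac1{2r}\big((D+n)a\big)e^{i(n-1)\theta}$, we find
\begin{equation}\label{ode}
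P(D)h=\frac i4\Big\{D(D+2)(r^2f_4)-(D-2)(D-4)(r^2\bar f_0)\Big\}=:\sum_{j=0}^2D^jg_j ,
\end{equation}
where the $g_j$ are continuous, $|g_j|\ls r^{-\alpha}$, and
\[
P(\lambda):=\big((\lambda-2)^2-\zeta^2\big)(\lambda^2-4).
\]
The roots of $P$ are $\lambda_1=2+\zeta$, $\lambda_2=2$, $\lambda_3=2-\zeta$ and $\lambda_4=-2$. By \eqref{zeta} they are bounded and at distance at least $1$ from each other. The essential point is that $\Re\lambda_3=-\rho_*<-\alpha$.

We obtain a particular solution of \eqref{ode} by partial fractions. Let
\[
b_k:=\frac1{P'(\lambda_k)}\sum_{j=0}^2\lambda_k^jg_j,\qquad
y_k(r):=\int_{r_k}^r\Big(\frac rs\Big)^{\lambda_k}b_k(s)\,\frac{ds}s,\qquad y:=\sum_{k=1}^4y_k,
\]
with $r_1=r_2=\infty$ and $r_3=r_4=R_*$. Then $(D-\lambda_k)y_k=b_k$, and Lagrange's formula
\[
\lambda^j=\sum_{k=1}^4\frac{\lambda_k^j}{P'(\lambda_k)}\,\frac{P(\lambda)}{\lambda-\lambda_k},\qquad j=0,1,2,
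\]
gives $P(D)y=\sum_jD^jg_j$. From $|b_k|\ls r^{-\alpha}$ we get $|y_k|\ls r^{-\alpha}/|\Re\lambda_k+\alpha|$, and $Dy_k=\lambda_ky_k+b_k$. Hence
\begin{equation}\label{y}
|y|+|Dy|\ls\frac{r^{-\alpha}}{\rho_*-\alpha}\qquad\text{for }r\ge R_* .
\end{equation}

The difference $h-y$ solves the homogeneous equation, so it is a linear combination of the powers $r^{\lambda_k}$. It is $O(r^{1/2})$ by \eqref{h0} and \eqref{y}, which excludes $\lambda_1$ and $\lambda_2$. Thus
\[
h-y=c_3(r/R_*)^{\lambda_3}+c_4(r/R_*)^{\lambda_4}.
\]
We evaluate $h-y$ and $D(h-y)$ at $r=R_*$. Since $|\lambda_3-\lambda_4|\ge1$, the bounds \eqref{h0} and \eqref{y} give
\[
|c_3|+|c_4|\ls R_*^{1/2}+\frac{R_*^{-\alpha}}{\rho_*-\alpha}\le\Lambda R_*^{-\alpha}.
\]
For $r\ge R_*$, both powers have modulus at most $(r/R_*)^{-\alpha}$. Together with \eqref{y}, this proves \eqref{h1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

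\emph{Step 1: Construction of a solution of \eqref{vort}.}
Put
\[
V_0:=V[\varphi_0],\qquad V:=V_*+V_0,\qquad w:=\frac i{2\pi\bar z}*(\varphi-\varphi_0).
\]
The field $V(z)=iz\int_0^1t(\phi_*+\varphi_0)(tz)\,dt$ is $C^1$, and $V\cdot\nabla V=-|V|^2x/|x|^2$ is a gradient, so $Q(V^2)=0$. The field $w$ is given by the Biot-Savart law, so $\dv w=0$ and $\curl w=\varphi-\varphi_0$. The inequality $\int_0^rs(1+s)^{-2-\alpha}ds\le\min\{r^2,1/\alpha\}$ and Proposition \ref{prop:conv} (2) yield
\[
\|V_0\|_1\ls\alpha^{-1}\|\varphi\|_{2+\alpha},\qquad\|w\|_{1+\alpha}\ls\|\varphi\|_{2+\alpha}.
\]

For $v\in X_{1+\alpha}$, define
\[
N(v):=w+G\big(2V_*w+2V_0v+v^2\big).
\]
We use Proposition \ref{prop:lin} and $\|ab\|_{2+\alpha}\le\|a\|_1\|b\|_{1+\alpha}$. They give an absolute constant $C_1\ge1$ such that, for $v,v'$ in the closed ball of radius $\eta$ about $0$ in $X_{1+\alpha}$,
\begin{align*}
\|N(0)\|_{1+\alpha}&\le C_1\Lambda\|\varphi\|_{2+\alpha},\\
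\|N(v)-N(v')\|_{1+\alpha}&\le C_1\Lambda\big(\alpha^{-1}\|\varphi\|_{2+\alpha}+\eta\big)\|v-v'\|_{1+\alpha}.
\end{align*}
Choose $\eta:=1/(4C_1\Lambda)$ and $\varepsilon:=\alpha\eta^2$, that is, $c:=(4C_1)^{-2}$. If $\|\varphi\|_{2+\alpha}<\varepsilon$, then $\|N(0)\|_{1+\alpha}\le\eta/2$ and the Lipschitz constant is at most $1/2$. So $N$ is a contraction of the ball. Its fixed point $v$ satisfies $\|v\|_{1+\alpha}\le2C_1\Lambda\|\varphi\|_{2+\alpha}$, which is \eqref{decay} for $u:=V+v$.

By the definition of $G$,
\[
v-w=T\big(2V_*(v-w)+2V_*w+2V_0v+v^2\big)=T(u^2-V^2).
\]
Since $\curl(V+w)=\phi_*+\varphi$ and $Q(V^2)=0$, it follows from \eqref{stokes} that $u$ solves \eqref{vort}.

\smallskip
\emph{Step 2: Regularity and the pressure.}
We use the standard interior regularity of the Laplacian: if $m\ge0$ is an integer and a distribution $g$ has $\Delta g\in W^{m-2,4}_{\rm loc}$, then $g\in W^{m,4}_{\rm loc}$.

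Suppose that $u^2\in W^{m,4}_{\rm loc}$ for some $m\in\{0,1,2\}$. As $\phi_*+\varphi\in C^2$, \eqref{vort} gives $\curl u\in W^{m,4}_{\rm loc}$. Then $-\Delta u=\nabla^\perp\curl u$ gives $u\in W^{m+1,4}_{\rm loc}$, and $u^2\in W^{m+1,4}_{\rm loc}$ because this space is an algebra. Since $u$ is bounded, we can start from $m=0$, and we arrive at $u\in W^{3,4}_{\rm loc}\subset C^2$.

Finally, the continuous field $F+\Delta u-u\cdot\nabla u$ has zero distributional curl, by \eqref{Q} and \eqref{vort}. It is therefore the gradient of a function $p\in C^1(\R^2;\R)$, and $(u,p)$ solves \eqref{NS}. \qed

\end{document}
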